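# Long time wave expansions without a resonance-free strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen, Datchev and Yang deduce long time wave expansions from resolvent expansions at zero, assuming a resonance-free strip with polynomial resolvent bounds. We prove a more general theorem which allows resonances arbitrarily close to the real axis and exponentially large resolvents. For every smooth obstacle, it improves the known logarithmic remainder to $t^{-1}(\log t)^{-\infty}$ when the data and the observer are both far from the obstacle, and to $t^{-1/2}(\log t)^{-\infty}$ when one of them is. In particular, the $t^{-1}(\log t)^{-2}$ asymptotics, previously proved under dynamical assumptions, hold far from every smooth planar Dirichlet obstacle. We also show that any improvement of these powers of $t$ is equivalent to a resonance-free region of polynomial width.

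## 1. Results

Let $P$ be a self-adjoint operator on a Hilbert space $\mathcal H$ whose negative spectrum consists of finitely many eigenvalues $E_\ell$, with projections $\Pi_\ell$. Put $R(\lambda)=(P-\lambda^2)^{-1}$ for $\operatorname{Im}\lambda>0$. Let $\mathcal D^j=(P+i)^{-j}\mathcal H$, with norm $\|\cdot\|_j$, and let $\mathcal D^\infty=\bigcap_j\mathcal D^j$. Define
$$u(t)=\frac{\sin t\sqrt P}{\sqrt P}f,\qquad u_d(t)=\sum_\ell\frac{\sinh (t\sqrt{-E_\ell})}{\sqrt{-E_\ell}}\Pi_\ell f .$$

### 1.1. Previous results

The main theorem of Christiansen, Datchev and Yang [CDY, Theorem 2.1], which builds on Vainberg [V], makes the following assumptions on a cutoff resolvent $\chi R(\lambda)\chi:\mathcal D^s\to\mathcal D^{s'}$.

* It continues holomorphically to $\{\operatorname{Im}\lambda>-c_0,\ \operatorname{Re}\lambda\ne0\}$.
* It tends to zero uniformly in the strip $|\operatorname{Im}\lambda|<c_0$ as $|\operatorname{Re}\lambda|\to\infty$, and is integrable at infinity on horizontal lines.
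* Near zero it has a convergent expansion in terms $\lambda^{\nu_j}\log^k(b_{j,k}\lambda)$.

The conclusion, for $f=\chi f\in\mathcal D^s$, is $\chi u=\chi(u_d+u_z)+O(e^{-ct})$. Here $u_z$ is obtained by integrating the expansion around the branch cut. For planar Dirichlet obstacles made of strictly convex pieces satisfying the no-eclipse condition, they deduce a leading term of size $t^{-1}(\log t)^{-2}$ [CDY, Theorem 1.1].

Narrower resonance-free regions give weaker remainders; see Popov–Vodev [PV] and the general Tauberian theorem of Stahn [St]. Anderson–Bruno [AB] obtain superpolynomial decay from polynomial bounds on the real axis.

For arbitrary smooth scatterers the known remainder is logarithmic. This is due to Burq [B1], and to Christiansen, Datchev, Morales and Yang [CDMY] without regularity assumptions at zero. A logarithmic remainder hides every polynomially decaying term of $u_z$.

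Burq [B2] and Cardoso–Vodev [CV] proved improved resolvent bounds on the real axis far from the scatterer. These give estimates integrated in time. To my knowledge, no pointwise polynomial rate or tail asymptotic was known there for arbitrary obstacles.

### 1.2. The abstract theorem

Fix $0<c<c_1<c_0$ with all $E_\ell<-c^2$, and fix $0<\sigma<c_0/2$. Let $\gamma$ be the polygonal path with successive vertices
$$-2\sigma-ic,\quad -2\sigma+ic,\quad 2\sigma+ic,\quad 2\sigma-ic.$$
For $n\ge2$ put
$$J_n=[(n-1)\sigma,(n+2)\sigma],\qquad Q_n^\pm=\pm J_n-i[0,c_1].$$
Given $f,h\in\mathcal H$, put
$$F(\lambda)=\langle R(\lambda)f,h\rangle,\qquad \rho(\lambda)=F(\lambda)-F(-\lambda).$$

**Theorem 1.** *Suppose $F$ continues meromorphically to $\{\operatorname{Im}\lambda>-c_0,\ \operatorname{Re}\lambda\neq0\}$, with no poles on $\mathbb R\setminus\{0\}$ or in $\{0<|\operatorname{Re}\lambda|\le2\sigma,\ -c\le\operatorname{Im}\lambda\le0\}$. Let $1\le p\le\infty$ and $\theta=1-1/p$.*

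*Let $a_n>0$ be summable, with $a_2\ge\sup_\gamma|F|$. Let $N_n\ge0$ be nondecreasing and $\delta_n\in(0,1]$ nonincreasing. Assume, for each $n\geq2$ and each sign:*

1. *$\|\rho\|_{L^p(J_n)}\le a_n$.*
2. *There is a monic polynomial $q$ of degree at most $N_n$, with all zeros in $\operatorname{Im}\lambda\le-\delta_n$, such that $|q\rho|\le a_ne^{N_n}$ on $Q_n^\pm$.*

*Then, for $t>0$,*
$$\langle u(t),h\rangle=\langle u_d(t),h\rangle+\frac1{2\pi}\int_\gamma e^{-it\lambda}F(\lambda)\,d\lambda+\mathcal E(t),$$
*where*
$$|\mathcal E(t)|\le C\sum_{n\ge2}a_n\left[e^{-ct}+\min\Big(1,\frac{N_{n+1}}t\Big)^{\theta}\exp\Big(-\frac{t\,\delta_{n+1}}{16N_{n+1}}\Big)\right].\tag{1}$$
*The second term in brackets is read as $0$ if $N_{n+1}=0$. The constant $C$ depends only on $c,c_1,\sigma,p$.*

The essential feature is the factor $(N_{n+1}/t)^\theta$, which does not depend on how close the poles are to the real axis. Suppose that $a_n=O(n^{-\infty})$ and that $N_n$ grows at most polynomially. Then (1) gives:

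| Further assumption | Remainder |
|---|---|
| $N_n=0$ | $O(e^{-ct})$ |
| $\delta_n\ge n^{-K}$ | $O(t^{-\infty})$ |
| $\delta_n\ge \exp(-n^K)$ | $O(t^{-\theta}(\log t)^{-\infty})$ |
| none | $o(t^{-\theta})$ |

The second line follows from $e^{-x}\le k!\,x^{-k}$. For the third, split the sum at $n+1=(\frac14\log t)^{1/K}$. The fourth follows by dominated convergence.

**Theorem 1 contains [CDY, Theorem 2.1].** Under the hypotheses of that theorem, apply Theorem 1 with $\chi^*h$ in place of $h$, where $h$ has norm one as a functional on $\mathcal D^{s'}$. Take $q=1$, $N_n=0$ and $p=\infty$. Take $a_n$ to be $\|f\|_s$ times the supremum on $Q_n^+\cup Q_n^-$ of the norm of $\chi(R(\lambda)-R(-\lambda))\chi$, enlarging $a_2$ if necessary.

To see that $a_n$ is summable, choose $c_2\in(c_1,c_0)$. Represent $\chi R(\lambda)\chi$ by Cauchy's formula with kernel $e^{-(\zeta-\lambda)^2}/(\zeta-\lambda)$ on the half-strips $|\operatorname{Re}\zeta|\ge\sigma/2$, $|\operatorname{Im}\zeta|\le c_2$. The boundary values are integrable, and the suprema of the kernel over the boxes are summable uniformly in $\zeta$.

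Thus (1) gives the remainder $O(e^{-ct})\|f\|_s$. The expansion at zero converges uniformly on $\gamma$ and can be integrated termwise. Finally, $\gamma$ deforms to the contour of [CDY] together with segments on $\operatorname{Im}\lambda=-c$, which they include in the remainder.

### 1.3. Arbitrary scatterers

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a connected open set with compact complement and smooth boundary. Let $P$ be either of the following:

* The Dirichlet or Neumann Laplacian $-\Delta$ on $\Omega$.
* For $d=2$, any operator of [CDMY, Theorem 1]. These are the self-adjoint second order operators with smooth coefficients and positive definite principal symbol which equal $-\Delta$ outside a ball, with a Dirichlet or smooth Robin condition on each boundary component.

Choose $c,c_1,\sigma$ sufficiently small. For $f$ with bounded support, define
$$u_z(t)=\frac1{2\pi}\int_\gamma e^{-it\lambda}R(\lambda)f\,d\lambda,\qquad u_r=u-u_d-u_z .$$

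**Theorem 2.** *There is a radius $r_*$, depending only on $P$, with the following property. For $L>r_*$ put*
$$\Omega_L=\Omega\cap\{|x|<L\},\qquad A_L=\{r_*<|x|<L\}.$$
*Let $X,Y\in\{\Omega_L,A_L\}$. Set $\theta=0,\frac12,1$ according as none, one or both of $X,Y$ equal $A_L$.*

**(a)** *Let $j\in\mathbb N$ and $0\le k<2j-\theta d$. If $f\in\mathcal D^j$ is supported in $\overline X$, then*
$$\|u_r(t)\|_{L^2(Y)}\le C\,t^{-\theta}(\log t)^{-k}\|f\|_j,\qquad t\ge2 .$$

**(b)** *For each choice of $X,Y$, the following are equivalent.*

1. *There is $\varepsilon>0$ such that $\|u_r(t)\|_{L^2(Y)}=O(t^{-\theta-\varepsilon})$ for every $f\in\mathcal D^\infty$ supported in $\overline X$.*
2. *There is $M$ such that all resonances with $|\operatorname{Re}\lambda|$ large satisfy $|\operatorname{Im}\lambda|\ge|\operatorname{Re}\lambda|^{-M}$.*
3. *For every $f\in\mathcal D^\infty$ with bounded support, $u_r(t)=O(t^{-\infty})$ in $L^2$ of every bounded subset of $\Omega$.*

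The new cases are $\theta=\frac12$ and $\theta=1$. For $\theta=0$, part (a) is known with a better power of the logarithm [B1, CDMY], and part (b) is of a familiar type.

**Corollary 3.** *Let $P$ be the Dirichlet Laplacian outside any nonempty smooth bounded planar obstacle with connected exterior. Let $G$ be the harmonic function on $\Omega$ which vanishes on $\partial\Omega$ and satisfies $G(x)=\log|x|-C_\Omega+o(1)$ at infinity. Put $\kappa=\frac12e^{\gamma_E+C_\Omega}$, where $\gamma_E$ is Euler's constant, and*
$$\mathcal I(t)=\int_0^\infty\frac{e^{-ts}\,ds}{\log^2(\kappa s)+\pi^2}=\frac{1+O(1/\log t)}{t\log^2t}.$$
*Then for $f,\chi\in C_c^\infty(\{|x|>r_*\})$ and all $m,k$,*
$$\Big\|\chi\Big(u(t)-\frac{\mathcal I(t)}{2\pi}\Big(\int fG\Big)G\Big)\Big\|_{H^m}=O\big(t^{-1}(\log t)^{-k}\big).\tag{2}$$

For these supports, this removes both convexity and the no-eclipse condition from [CDY, Theorem 1.1].

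Some restriction on the supports is necessary. Obstacles with an ellipse-shaped cavity have exponentially accurate quasimodes [BCGLL], so they violate (b)(2) by [TZ]. For such obstacles, Theorem 2(b) shows that the $L^2$ version of (2) fails if either the data or the observation range over all of $\Omega_L$. It also shows that the error in (2) cannot be replaced by $O(t^{-1-\varepsilon})$. We do not determine the smallest possible $r_*$.

## 2. Proof of Theorem 1

The proof is motivated by the fact that a bounded rational function of degree $N$ has variation $O(N)$ on a line or circle, wherever its poles lie (see [Sp]). The use of harmonic measure is in the spirit of the semiclassical maximum principle of [TZ].

### 2.1. A formula for the remainder

Let $\mu$ be the spectral measure of $\sqrt P$, on the nonnegative spectral subspace, associated with $f,h$. By Stone's formula,
$$d\mu(s)=(\pi i)^{-1}s\rho(s)\,ds\quad\text{on }(0,\infty).\tag{3}$$
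Since $\rho$ is odd, the contribution of $s>2\sigma$ to $\langle u(t),h\rangle$ is
$$\frac1{2\pi}\int_{\lambda\in\mathbb R,\ |\lambda|>2\sigma}e^{-it\lambda}\rho(\lambda)\,d\lambda .$$

Next integrate clockwise around the rectangle with corners $\pm2\sigma\pm ic$. The integral $\frac1{2\pi}\oint e^{-it\lambda}(E-\lambda^2)^{-1}d\lambda$ equals $\sin(t\sqrt E)/\sqrt E$ if $0\le E<4\sigma^2$. It vanishes if $E>4\sigma^2$ or $E<-c^2$. Hence the contribution of $0\le s\le2\sigma$ is
$$\frac1{2\pi}\oint e^{-it\lambda}\langle(P-\lambda^2)^{-1}f,h\rangle\,d\lambda .$$
Fubini's theorem applies because $\mu$ has bounded density near $2\sigma$.

The matrix element in this integral is $F(\lambda)$ on the upper half of the rectangle and $F(-\lambda)$ on the lower half. Subtracting the integral over $\gamma$ gives
$$2\pi\mathcal E(t)=\int_{\Gamma_+\cup\Gamma_-}e^{-it\lambda}\rho(\lambda)\,d\lambda+\int_{2\sigma-ic}^{-2\sigma-ic}e^{-it\lambda}F(-\lambda)\,d\lambda .\tag{4}$$
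Here $\Gamma_+$ runs from $2\sigma-ic$ to $2\sigma$ to $+\infty$, and $\Gamma_-$ runs from $-\infty$ to $-2\sigma$ to $-2\sigma-ic$.

The last integral in (4) is bounded by $Ca_2e^{-ct}$. We estimate the integral over $\Gamma_+$; the argument for $\Gamma_-$ is its mirror image.

### 2.2. A region on which $\rho$ is controlled

Put $I_n=[n\sigma,(n+1)\sigma]$. We use the convention $1/0=\infty$.

**Lemma 4.** *There are a $1$-Lipschitz function $w_n:\mathbb R\to(0,c]$ and a function $g_n$ with $\|g_n\|_{L^p(I_n)}\le Ca_n$ such that:*

*(i) If $x\in I_n$ and $0\le y\le w_n(x)$, then $\rho$ is holomorphic at $x-iy$ and $|\rho(x-iy)|\le g_n(x)$.*

*(ii) $w_n\ge\min(c,\delta_n/(8N_n))$. Moreover $w_n\equiv c$ if $N_n<\min(1,1/c)$.*

*(iii) If $I$ is an interval of length $\sigma$ and $0<\varepsilon\le c$, then $|\{x\in I:w_n(x)<\varepsilon\}|\le CN_n\varepsilon$.*

*Proof.* Let $z_j=x_j-iy_j$, $1\le j\le m\le N_n$, be the zeros of $q$. Put
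$$B(\lambda)=\prod_j\frac{\lambda-z_j}{\lambda-\bar z_j},\qquad \tau(x)=\sum_j\frac{2y_j}{|x-z_j|^2}.$$
Then $|B|=1$ on $\mathbb R$ and $\int_{\mathbb R}\tau=2\pi m$. If $m\geq1$, define $s(x)>0$ by
$$\int_{x-s(x)}^{x+s(x)}\tau=1 .$$
Comparing nested intervals shows that $s$ is $1$-Lipschitz. If $m=0$, put $s=\infty$. Set
$$w_n=\min(c,\ 1/N_n,\ s/2).$$

Since $\tau\le2N_n/\delta_n$, we have $s\ge\delta_n/(4N_n)$. This proves (ii).

Statement (iii) is trivial if $\varepsilon>1/N_n$. Otherwise $w_n(x)<\varepsilon$ implies $\int_{x-2\varepsilon}^{x+2\varepsilon}\tau>1$. By Chebyshev's inequality this happens on a set of measure at most $8\pi m\varepsilon$, which proves (iii).

For (i), we first bound $B$ from below, assuming $m\ge1$. The angle subtended at $z_j$ by $[x-s,x+s]$ is $\int_{x-s}^{x+s}y_j|x'-z_j|^{-2}dx'\le1/2$. This angle is acute, so $|x-z_j|>s$. Hence $\tau\ge\tau(x)/4$ on that interval, and so $s\tau(x)\le2$. For $0\le y\le s/2$ we have $|x-iy-z_j|\ge|x-z_j|/2$. Therefore
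$$|B(x-iy)|^{-2}=\prod_j\Big(1+\frac{4yy_j}{|x-iy-z_j|^2}\Big)\le e^{8y\tau(x)}\le e^8.\tag{5}$$

Next, $H=B\rho/a_n$ is holomorphic near $Q=Q_n^+$. Since $|\zeta-\bar z_j|\ge|\operatorname{Im}\zeta|$ on $Q$, hypothesis 2 gives
$$\log|H(\zeta)|\le N_n\big(1+\log_+(1/|\operatorname{Im}\zeta|)\big),\qquad \zeta\in Q.$$

Let $\omega$ be harmonic measure for $Q$ at $x-iy$, where $x\in I_n$ and $0<y\le c$. Comparison with a strip shows that the bottom side has measure at most $y/c_1$. On each vertical side, $\omega$ is dominated by harmonic measure for the quadrant bounded by that side and the real axis. The latter has density at most $Cy$, by the reflection formula, because $x$ is at distance at least $\sigma$ from the side. Since the logarithm is integrable, subharmonicity gives
$$\log|H(x-iy)|\le CN_ny+\int_{J_n}\log|\rho/a_n|\,d\omega .$$

On $J_n$, the measure $\omega$ is dominated by the Poisson measure of the lower half-plane. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Apply Jensen's inequality to the function equal to $|\rho/a_n|^{1/2}$ on $J_n$ and to $1$ on the rest of $\partial Q$. This gives
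$$|H(x-iy)|\le e^{CN_ny}\Big(1+\mathcal M\big(1_{J_n}|\rho/a_n|^{1/2}\big)(x)\Big)^2 .$$
By continuity this also holds at $y=0$. Together with (5) and $N_nw_n\le1$, it proves (i) with
$$g_n=Ca_n\big(1+\mathcal M(1_{J_n}|\rho/a_n|^{1/2})\big)^2.$$
Finally, hypothesis 1 and the maximal theorem on $L^{2p}$ give $\|g_n\|_{L^p(I_n)}\le Ca_n$. ∎

### 2.3. Deforming the contour

For $x\ge2\sigma$, put
$$w(x)=\min_{k\ge2}\Big(w_k(x)+\frac c\sigma\operatorname{dist}(x,I_k)\Big).$$
This function is Lipschitz with constant $1+c/\sigma$, and $w\le w_n\le c$ on $I_n$. Only the indices $k=n-1,n,n+1$ can attain the minimum on $I_n$.

Let $S_n=\{x\in I_n:w(x)<c\}$. Lemma 4 and the monotonicity of $N_n$ and $\delta_n$ give
$$w\ge\frac{\delta_{n+1}}{8N_{n+1}}\ \text{ on }S_n,\qquad |\{x\in S_n:w(x)<\varepsilon\}|\le CN_{n+1}\varepsilon\ \text{ for all }\varepsilon>0 .$$
Integrating the distribution function, we get $\int_{S_n}e^{-tw/2}dx\le C\min(1,N_{n+1}/t)$. Let $p'$ be the conjugate exponent of $p$, so that $1/p'=\theta$. Writing $e^{-tw}=e^{-tw/2}e^{-tw/2}$ on $S_n$, we obtain
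$$\|e^{-tw}\|_{L^{p'}(I_n)}\le Ce^{-ct}+C\min\Big(1,\frac{N_{n+1}}t\Big)^\theta \exp\Big(-\frac{t\,\delta_{n+1}}{16N_{n+1}}\Big).\tag{6}$$

By Lemma 4(i), we may deform $\Gamma_+$ to the segment from $2\sigma-ic$ to $2\sigma-iw(2\sigma)$, followed by the graph $x-iw(x)$. To justify this at infinity, close the contour at points $x_n\in I_n$ where $g_n(x_n)\le Ca_n$, and use $a_n\to0$.

The integral over the graph is bounded by $C\sum_n\int_{I_n}e^{-tw}g_n\,dx$. Hölder's inequality and (6) bound this by the right side of (1).

The initial segment is present only if $w(2\sigma)<c$, which forces $N_3\ge\min(1,1/c)$. On this segment $|\rho|\le2a_2$. Its contribution is therefore at most
$$2a_2\min(c,1/t)\,e^{-t\delta_3/(8N_3)},$$
which is bounded by the $n=2$ term of (1). This proves Theorem 1. ∎

## 3. Proof of Theorem 2(a) and Corollary 3

### 3.1. Known facts

Choose $r_0$ so that $\partial\Omega\subset\{|x|<r_0\}$ and $P=-\Delta$ for $|x|\ge r_0$. Put $r_1=r_0+1$. We use the following results, in which $\chi\in C_c^\infty(\mathbb R^d)$ is arbitrary.

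**(F1)** $P$ has finitely many negative eigenvalues. The resolvent $R(\lambda):L^2_{\rm comp}\to\mathcal D^1_{\rm loc}$ continues meromorphically to $\mathbb C\setminus(-i[0,\infty))$. Its poles avoid $\mathbb R\setminus\{0\}$ and do not accumulate at $0$. See [DZ, Chapter 4], [V] and, for $d=2$, [CDMY, §3].

**(F2)** (Burq [B1, B2]; see also [CDMY, §3].) For $|\operatorname{Re}\lambda|$ large, there are no resonances with $|\operatorname{Im}\lambda|<e^{-C_0|\operatorname{Re}\lambda|}$, and
$$\|\chi R(\lambda)\chi\|\le e^{C_\chi|\operatorname{Re}\lambda|}\qquad\text{for }0\le\operatorname{Im}\lambda\le1 .$$
(Above Burq's region this is the spectral theorem bound.) We enlarge $C_0$ so that it serves as $C_\chi$ for a fixed $\chi$ equal to $1$ on $|x|\le r_1+1$.

**(F3)** ([TZ, Lemma 1], [DZ, §7.2]; see also [LSW].) For real $\xi$ with $|\xi|$ large, the disc $D(\xi,3)$ contains $O(|\xi|^d)$ resonances, counted with multiplicity. At points of $D(\xi,2)$ at distance at least $|\xi|^{-d-1}$ from all resonances,
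$$\|\chi R(\lambda)\chi\|\le\exp(C|\xi|^d\log|\xi|).$$

We also use the standard free resolvent bound $\|\chi R_0(\lambda)\chi\|_{L^2\to H^m}\le C|\lambda|^{m-1}$, for $m=0,1$, $|\operatorname{Re}\lambda|\ge1$ and $|\operatorname{Im}\lambda|\le2$.

### 3.2. Flux

Let $\psi\in C_c^\infty(\mathbb R^d;[0,1])$ equal $1$ near $|x|\le r_0$. For $v\in\mathcal D^1_{\rm loc}$, Green's formula gives
$$\Phi_\psi(v):=-\operatorname{Im}\int\bar v\,\nabla\psi\cdot\nabla v=-\operatorname{Im}\int\psi\,\bar v\,Pv .\tag{7}$$

Let $\lambda>0$, and let $w$ be an outgoing solution of $(\Delta+\lambda^2)w=0$ outside a ball. Expand it in orthonormal spherical harmonics:
$$w=\sum_\alpha r^{(1-d)/2}y_\alpha(r)Y_\alpha .$$
Each $y_\alpha$ is a multiple of $r^{1/2}H^{(1)}_\nu(\lambda r)$ for some $\nu\ge0$. If $\psi=1$ near that ball, constancy of Wronskians shows that $\Phi_\psi(w)$ equals
$$\Phi(w):=\lambda\sum_\alpha\lim_{r\to\infty}|y_\alpha(r)|^2 .$$
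In particular $\Phi^{1/2}$ is a seminorm. Now set
$$K=C_0+1,\qquad r_*=(r_1+2)\sqrt{2(K^2+1)}.$$

The next lemma is a version of an estimate in [B1]. The one after it is the Cardoso–Vodev estimate [CV]. We include proofs to cover all the operators considered here.

**Lemma 5.** *If $w$ is an outgoing solution in $|x|>r_1$, then*
$$\|w\|^2_{L^2(A_L)}\le4L\Big(\lambda^{-1}\Phi(w)+e^{-2K\lambda}\|w\|^2_{L^2(r_1<|x|<r_1+1)}\Big).$$

*Proof.* Each nonzero $y=y_\alpha$ has no zeros and solves $y''=(\Lambda r^{-2}-\lambda^2)y$, where $\Lambda=\nu^2-\frac14$. By Nicholson's formula [W, §13.74], $|y|$ is nondecreasing if $\Lambda\le0$ and nonincreasing if $\Lambda\ge0$. Let $y_\infty=\lim_{r\to\infty}|y|$, and let $r\ge r_*$.

If $\Lambda\le0$, then $|y(r)|\le y_\infty$.

If $0<\Lambda\le\lambda^2r_*^2/2$, the quantity $|y'|^2+(\lambda^2-\Lambda r^{-2})|y|^2$ has derivative $2\Lambda r^{-3}|y|^2\ge0$ and tends to $2\lambda^2y_\infty^2$. Hence $|y(r)|^2\le4y_\infty^2$.

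If $\Lambda>\lambda^2r_*^2/2$, then $|y|''\ge K^2\lambda^2|y|$ and $|y|'\le0$ on $(r_1,r_1+2]$. By comparison, $|y|\ge\cosh(K\lambda)\,|y(r_1+2)|$ on $(r_1,r_1+1]$. Hence
$$|y(r)|^2\le4e^{-2K\lambda}\int_{r_1}^{r_1+1}|y|^2 .$$

Sum over $\alpha$ and integrate over $r_*<r<L$. ∎

**Lemma 6.** *If $f$ is supported in $\overline{A_L}$, then $\|R(\lambda)f\|_{L^2(A_L)}\le C\lambda^{-1}\|f\|$ for $\lambda\ge\sigma$.*

*Proof.* By (F1), we may assume that $\lambda$ is large. Let $\|f\|=1$. Fix $\eta\in C_c^\infty(\{|x|<r_1\})$ equal to $1$ near $|x|\le r_0$. With $v=R(\lambda)f$ and $v_0=R_0(\lambda)f$, we have
$$v=(1-\eta)v_0+w,\qquad w=-R(\lambda)[\Delta,\eta]v_0 .$$
The function $w$ is an outgoing solution in $|x|>r_1$, and (F2) gives $\|w\|_{L^2(\Omega_{r_1+1})}\le Ce^{C_0\lambda}$.

By (7), $\Phi(v)=\operatorname{Im}\langle v,f\rangle$, and similarly for $v_0$. Writing $W=\|w\|_{L^2(A_L)}$, we get
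$$\Phi(w)\le2\Phi(v)+2\Phi(v_0)\le2W+C/\lambda .$$
Lemma 5 now gives $W^2\le C(\lambda^{-1}W+\lambda^{-2}+e^{-2\lambda})$. Hence $W\le C/\lambda$. ∎

### 3.3. Proof of Theorem 2(a)

Let $h\in L^2(Y)$ have norm $1$, and write $\rho_{f,h}$ for $\rho$. We verify the hypotheses of Theorem 1, with $p=1,2,\infty$ for $\theta=0,\frac12,1$ respectively. The continuation hypothesis is (F1).

By (3), $(f,h)\mapsto\rho_{f,h}(\lambda)/i$ is a nonnegative Hermitian form for $\lambda>0$. Thus
$$|\rho_{f,h}|^2\le|\rho_{f,f}|\,|\rho_{h,h}| .$$
For every $g\in L^2$ with bounded support, (3) gives $\|\rho_{g,g}\|_{L^1(J_n)}\le Cn^{-1}\|g\|^2$. If $g$ is supported in $\overline{A_L}$, Lemma 6 gives the same bound in $L^\infty(J_n)$. By Hölder's inequality,
$$\|\rho_{f,h}\|_{L^p(J_n)}\le Cn^{-1}\|f\|.\tag{8}$$

We may assume $\sigma,c_1\le1/3$, so that $Q_n^\pm\subset D(\xi,1)$, where $\xi=\pm n\sigma$. For large $n$, let $q$ be the monic polynomial whose zeros are the resonances in $D(\xi,3)$, with multiplicity. It has degree $O(n^d)$. Hence some circle centred at $\xi$, with radius in $(1,2)$, stays at distance at least $|\xi|^{-d-1}$ from all resonances.

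Apply (F3) on that circle, and then the maximum principle to the holomorphic function $qF$. Estimate $F(-\lambda)$ by (F2). This gives
$$|q\rho_{f,h}|\le\exp(Cn^d\log n)\|f\|\quad\text{on }Q_n^\pm .\tag{9}$$
For the finitely many remaining $n$, (9) holds with $q$ formed from the resonances in $Q_n^\pm$.

Since $R(\lambda)Pf=f+\lambda^2R(\lambda)f$, we have $\rho_{f,h}=\lambda^{-2j}\rho_{P^jf,h}$. Moreover $P^jf$ is supported in $\overline X$. Applying (8) and (9) to $P^jf$, and using (F2), we see that Theorem 1 applies with
$$a_n=Cn^{-1-2j}\|f\|_j,\qquad N_n=Cn^d\log n,\qquad\delta_n=e^{-Cn}.\tag{10}$$

For large $t$, the terms of (1) with $n+1\le(\log t)/(4C)$ contribute $O(e^{-\sqrt t})\|f\|_j$. Apart from $O(e^{-ct})\|f\|_j$, the other terms contribute at most
$$C'\,t^{-\theta}\|f\|_j\sum_{n+1>(\log t)/(4C)}n^{-1-2j+\theta d}(\log n)^\theta\le C''\,t^{-\theta}(\log t)^{-k}\|f\|_j .$$
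Taking the supremum over $h$ proves (a). ∎

### 3.4. Proof of Corollary 3

By [CD, Theorem 1 and (1.2)], locally in $L^2$,
$$R(\lambda)f=B_{0,0}f+\frac{(\int fG)\,G}{2\pi(\log(\kappa\lambda)-i\pi/2)}+O\big(|\lambda|^2\,|\log|\lambda||\big)$$
as $\lambda\to0$, uniformly for $-\pi/2\le\arg\lambda\le3\pi/2$. Here $B_{0,0}$ is independent of $\lambda$.

Collapse $\gamma$ onto the two sides of the cut $\lambda=-is$, $0<s<c$. The horizontal segments contribute $O(e^{-ct})$, and the contributions of $B_{0,0}f$ cancel. On the right and left sides of the cut, $\log(\kappa\lambda)-i\pi/2$ equals $\log(\kappa s)-i\pi$ and $\log(\kappa s)+i\pi$ respectively. Therefore
$$u_z(t)=\frac{\mathcal I(t)}{2\pi}\Big(\int fG\Big)G+O(t^{-3}\log t).$$

Theorem 2(a) with $\theta=1$ now proves (2) in $L^2$. For higher derivatives, apply this result to $P^lf$ with $l\ge1$. Since $PG=0$ and $\int(P^lf)G=0$, the error in (2) satisfies the same $L^2$ bound after applying $P^l$. Interior elliptic regularity gives the $H^m$ bound. ∎

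## 4. Proof of Theorem 2(b)

Assume (b)(2). In (10), with $X=Y=\Omega_L$, we may then take $\delta_n=C^{-1}n^{-M}$. Since $j$ and $L$ are arbitrary, estimate (1) gives (b)(3). Clearly (b)(3) implies (b)(1).

It remains to deduce (b)(2) from (b)(1). We may assume $\varepsilon<1/2$.

### Step 1. Resolvent bounds in the upper half-plane

The elements of $\mathcal D^\infty$ supported in $\overline X$ form a Fréchet space. By uniform boundedness, there is $j$ such that, on this space,
$$\|u_r(t)\|_{L^2(Y)}\le C(1+t)^{-\theta-\varepsilon}\|f\|_j,\qquad t\ge0 .$$
Taking Laplace transforms gives, in $L^2(Y)$,
$$R(\lambda)f=\sum_\ell\frac{\Pi_\ell f}{E_\ell-\lambda^2}+\frac1{2\pi i}\int_\gamma\frac{R(\zeta)f}{\zeta-\lambda}\,d\zeta+\int_0^\infty e^{it\lambda}u_r(t)\,dt .$$
This holds first for large $\operatorname{Im}\lambda$, and then by continuation for $|\operatorname{Re}\lambda|>1$, $\operatorname{Im}\lambda>0$. In that region the first two terms and their $\lambda$-derivatives are bounded by $C\|f\|$. Thus, for real $|\xi|>1$ and $0<y\le1$,
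$$\|R(\xi+iy)f\|_{L^2(Y)}\le Cy^{\theta+\varepsilon-1}\|f\|_j\qquad\text{if }\theta\in\{0,\tfrac12\},\tag{11}$$
$$\|R(\xi+iy)f-R(\xi)f\|_{L^2(Y)}\le Cy^{\varepsilon}\|f\|_j\qquad\text{if }\theta=1.\tag{12}$$

### Step 2. Resonant states are small on $A_L$

Resonances are symmetric under $\lambda\mapsto-\bar\lambda$. It therefore suffices to consider a resonance $\lambda_0=\xi-i\delta$ with $\xi>0$ large and $0<\delta\le1$. Write $a\lesssim b$ for $a\le C\xi^Cb$, with $C$ independent of the resonance. We must show that $1\lesssim\delta$.

Let $\eta$ be as in Lemma 6. For $f$ with bounded support,
$$(1-\eta)R(\lambda)f=R_0(\lambda)\big((1-\eta)f+[\Delta,\eta]R(\lambda)f\big).$$
Choose $f$ so that $R(\lambda)f$ has a pole at $\lambda_0$, and let $v\ne0$ be its leading Laurent coefficient. Then $v\in\mathcal D^1_{\rm loc}$ and
$$Pv=\lambda_0^2v,\qquad(1-\eta)v=R_0(\lambda_0)\varphi,\qquad \varphi=[\Delta,\eta]v .$$
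These identities show that $v$ cannot vanish identically on $\Omega_{r_1}$. Normalize it so that $\|v\|_{L^2(\Omega_{r_1})}=1$. Interior regularity gives $\|\varphi\|\lesssim1$, and hence $\|v\|_{L^2(\Omega_L)}\lesssim1$.

Put $w=R_0(\xi)\varphi$. The free resolvent bound and Cauchy's estimate give
$$\|w\|_{H^1(|x|<L)}\lesssim1,\qquad\|v-w\|_{H^1(r_1<|x|<L)}\lesssim\delta .$$
Choose $\psi\in C_c^\infty(\{|x|<L\};[0,1])$ equal to $1$ near $|x|\le r_*$. By (7),
$$\Phi_\psi(v)=2\xi\delta\int\psi|v|^2 .\tag{13}$$
It follows that $\Phi(w)=\Phi_\psi(w)\lesssim\delta$. By (F2), $e^{-2K\xi}\le\delta$. Lemma 5 then gives $\|w\|_{L^2(A_L)}^2\lesssim\delta$, so
$$\|v\|_{L^2(A_L)}\lesssim\delta^{1/2}.\tag{14}$$

Choose $\tilde\psi\in C_c^\infty(\{|x|<L\})$ equal to $1$ near $\operatorname{supp}\psi$, and put
$$V=\tilde\psi v,\qquad g=(P-\lambda_0^2)V=[P,\tilde\psi]v\in C_c^\infty(A_L).$$
By (14) and interior regularity, $\|g\|_j\lesssim\delta^{1/2}$. Iterating $PV=\lambda_0^2V+g$ shows that $V\in\mathcal D^\infty$ and $\|V\|_j\lesssim1$. Also $\|V\|\ge1$. Since $-\lambda_0$ lies in the upper half-plane,
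$$V=R(-\lambda_0)g .$$

### Step 3. The four cases

**$X=Y=\Omega_L$.** Put $\lambda=-\xi+i\delta^{1/2}$. Then $V=R(\lambda)\big(g+(\lambda_0^2-\lambda^2)V\big)$, and the vector in parentheses has $\mathcal D^j$ norm $\lesssim\delta^{1/2}$. By (11),
$$1\lesssim\delta^{(\varepsilon-1)/2}\delta^{1/2}=\delta^{\varepsilon/2}.$$

**$X=A_L$, $Y=\Omega_L$.** By (11),
$$1\le\|R(-\lambda_0)g\|_{L^2(\Omega_L)}\lesssim\delta^{\varepsilon-1/2}\delta^{1/2}=\delta^\varepsilon .$$

**$X=\Omega_L$, $Y=A_L$.** Taking adjoints and using (11),
$$1\le\|V\|^2=\langle g,R(\bar\lambda_0)V\rangle\lesssim\delta^{1/2}\delta^{\varepsilon-1/2}=\delta^\varepsilon .$$

**$X=Y=A_L$.** Put $V_0=R(-\xi)g$. By (12),
$$\|V-V_0\|_{L^2(A_L)}\lesssim\delta^{\varepsilon+1/2}.$$
Since $g=0$ near $\operatorname{supp}\psi$, (7) gives $\Phi_\psi(V_0)=0$, whereas (13) gives $\Phi_\psi(V)\ge2\xi\delta$.

Both $V$ and $V_0$ solve homogeneous Helmholtz equations near $\operatorname{supp}\nabla\psi$. By (14) and interior regularity, their $H^1$ norms there are $\lesssim\delta^{1/2}$.

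Now $\Phi_\psi$ is the quadratic form of the symmetric first order operator $T=i(\nabla\psi\cdot\nabla+\frac12\Delta\psi)$. Hence
$$2\xi\delta\le\Phi_\psi(V)-\Phi_\psi(V_0)=\operatorname{Re}\langle T(V+V_0),V-V_0\rangle\lesssim\delta^{1+\varepsilon}.$$

In every case $\delta\ge\xi^{-M}$ for some fixed $M$ and all large $\xi$. This proves (b)(2). ∎
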